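# Forward inflowing stability is generically the exact criterion against rate-induced tipping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiers proved that a map cannot undergo rate-induced tipping along a parameter path that admits an increasing family of forward invariant sets. We prove the converse for $C^1$-generic families of invertible maps, in every dimension. For such a family and any attractor of the final map, either some monotone parameter schedule tips the system to that attractor, or finitely many nested trapping regions prove that none does. No assumption is made on basin boundaries or on the dynamics along the path. The main tool is a connecting lemma for pseudo-orbits in which the parameter may only increase.

## 1. Introduction

### The problem

Let $D\subset\mathbb R^d$ be a closed ball. Give $X=D\times[0,1]$ the norm $\max(|x|,|s|)$. A *family* is a $C^1$ map $f:X\to\operatorname{int}D$. We write $f_s=f(\cdot,s)$, where $s$ labels the points of a path in parameter space. Let $p_-$ and $p_+$ be hyperbolic attracting fixed points of $f_0$ and $f_1$, and let $\mathbb B$ be the basin of $p_+$.

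A *schedule* is a nondecreasing sequence $(s_n)_{n\in\mathbb Z}$ with limits $0$ and $1$. Schedules describe all ways of traversing the path, at any constant or varying rate. For each schedule, the system
$$x_{n+1}=f(x_n,s_n)$$
has a unique solution tending to $p_-$ as $n\to-\infty$, the *pullback attractor* [8]. There is *rate-induced tipping* (R-tipping) if this solution does not converge to $p_+$. The basic question is: **along which paths is R-tipping possible?**

### Previous results

For scalar flows, Ashwin, Perryman and Wieczorek [1] gave criteria in terms of the basins of the frozen systems. Their condition for the absence of tipping fails for planar flows (Kiers and Jones [9]) and for scalar maps (Kiers [8]).

These authors replaced it by the following condition. The family is *forward inflowing stable* (FIS) if there are compact sets $K(s)$, $0<s<1$, increasing with $s$, such that
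$$f_s(K(s))\subset K(s),\qquad p_-\in\operatorname{int}\bigcap_sK(s),\qquad p_+\in\operatorname{int}K_+,\qquad K_+:=\overline{\bigcup_sK(s)}\subset\mathbb B .$$
FIS excludes R-tipping in every dimension [8, 9]. In the other direction, some schedule tips if an earlier position of the sink lies in a later basin of another sink [1, 8, 9]. This leaves a gap between the two conditions.

Wieczorek, Xie and Ashwin [15] gave further sufficient conditions for tipping in flows with regular thresholds. They also characterized tipping at a given input and rate by a connecting orbit to an edge state. Zhang [16] found critical speeds for scalar systems. For maps with fractal basin boundaries, the set of critical rates can itself be fractal [14].

Converse theorems for trapping regions and barrier functions, such as [4, 11], assume safety against arbitrary small disturbances at every time step. They therefore do not say what the parameter change alone can do. To my knowledge, no converse to the FIS criterion was known for general multidimensional systems.

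### Results

A *certificate* consists of numbers $0=t_0<\dots<t_\ell=1$ and compact sets $K_1\subset\dots\subset K_\ell\subset D$ such that
$$p_-\in\operatorname{int}K_1,\qquad f_s(K_i)\subset\operatorname{int}K_i\quad\text{for }t_{i-1}\le s\le t_i .$$
Its *top* $K_\ell$ contains every pullback attractor. If $K_\ell\subset\mathbb B$, the family is FIS.

Let $R_f$ be the set of states reachable from $p_-$ by finitely many steps with nondecreasing parameters. We say that $f$ *recovers uniformly* if $f_1^n\to p_+$ uniformly on $R_f$. This means that, once the parameter stops, the recovery time is bounded independently of the schedule.

Let $\mathcal F\subset C^1(X,\mathbb R^d)$ be any open set of families for which every $f_s$ is an embedding and the sinks $p_\pm$ depend continuously on $f$.

**Theorem 1.** *There is a residual set of $f\in\mathcal F$ with the following properties.*

* **(A)** *Every neighbourhood of $\overline{R_f}$ contains the top of a certificate.*
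* **(B)** *For every attractor $A$ of $f_1$, exactly one of the following holds: some pullback attractor converges to $A$, or some certificate has its top disjoint from $A$.*
* **(C)** *The family is FIS if and only if it recovers uniformly.*
* **(D)** *If every chain recurrence class of $f_1$ contains a periodic point, then the family is FIS if and only if no schedule causes R-tipping.*

*In (C) and (D), the sets $K(s)$ can be taken from a certificate.*

Here an attractor is the maximal invariant set of a trapping region, and it may be chaotic. The hypothesis of (D) concerns only the final map. It holds whenever the chain recurrent set of $f_1$ is hyperbolic, which allows fractal basin boundaries. Since FIS does not depend on the parametrization of the path, a converse has to consider all schedules.

Genericity cannot be omitted. Let $G$ be an increasing diffeomorphism of $\mathbb R$ whose only fixed points are hyperbolic sinks at $0,2$ and a hyperbolic source at $1$. On $D=[-1,4]$ put
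$$f_s(x)=\lambda(s)+G(x-\lambda(s)),\qquad\lambda(s)=4s(1-s),\qquad p_\pm=0.$$
Every pullback attractor stays below $1$ and converges to $0$. But $1\in\overline{R_f}\setminus\mathbb B$, so the family is not FIS.

The theorem does not cover flows, noninvertible maps, or the $C^r$ topologies with $r>1$.

## 2. Chains and the connecting lemma

A *chain* is a sequence $z_k=(x_k,s_k)\in X$, $0\le k\le n$, with $n\ge1$, $z_0=(p_-,0)$ and $s_k$ nondecreasing. It *ends* at $x_n$. Step $k$ has *error* and *increment*
$$e_k=x_{k+1}-f(z_k),\qquad\Delta_k=s_{k+1}-s_k .$$
Let $C_f$ be the set of points at which chains with arbitrarily small errors end. It contains $R_f$. It also contains every point that can be reached from $C_f$ by arbitrarily fine pseudo-orbits of $f_1$.

The first step is Conley's construction [4].

**Proposition 2.** *The set $C_f$ is compact and lies in the top of every certificate. Every neighbourhood of $C_f$ contains the top of a certificate. For compact $E$, the condition $C_f\cap E=\emptyset$ is open in $f$.*

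*Proof.* For small $\varepsilon$, let $R^\varepsilon(t)$ be the open set of endpoints of chains with errors less than $\varepsilon$ and parameters at most $t$. Choose the $t_i$ so that $|f_s-f_{t_i}|<\varepsilon/2$ on $[t_{i-1},t_i]$. Then the sets $K_i=\overline{R^\varepsilon(t_i)}$ form a certificate. Their tops decrease to $C_f$ as $\varepsilon\to0$.

Conversely, the strict inclusions in a certificate trap all chains with small errors. They also persist when $f$ is perturbed. ∎

Most of the paper proves the following result.

**Theorem 3 (monotone connecting lemma).** *Let $E\subset D$ be compact. Let $\mathcal U\subset\mathcal F$ be a nonempty open set such that $C_f\cap E\ne\emptyset$ for every $f\in\mathcal U$. For every $\zeta>0$ there is $g\in\mathcal U$ with $\operatorname{dist}(R_g,E)<\zeta$.*

The analogue for a single diffeomorphism is due to Bonatti and Crovisier [2], building on Pugh [13] and Hayashi [7]. We borrow three ideas from these works: spreading a jump over many steps, taking two rounds of shortcuts, and using topological towers.

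Their theorem does not apply here. The parameter may jump forward by any amount, but it cannot be corrected backward. Moreover, a family cannot in general avoid nonhyperbolic periodic orbits. Lemma 5 deals with the first difficulty and Section 7 with the second.

## 3. Realizing isolated jumps

We prove Theorem 3 by contradiction. Assume that
$$\operatorname{dist}(R_g,E)\ge\zeta\quad\text{for all }g\in\mathcal U.\tag{1}$$
Fix $f^0\in\mathcal U$. Let $L\ge1$ be a Lipschitz constant for all families within $C^1$-distance $1$ of $f^0$.

Given $0<\eta<1$, we will split errors as
$$e_k=w_k+h_k,\qquad |w_k|\le2\eta\Delta_k .$$
We call $w_k$ the *free part* and $h_k$ the *jump*. A chain with such a splitting is *isolated* if $h_0=0$, all $|h_k|\le\eta$, and
$$|h_k|\le\eta|z_k-z_l|\quad\text{for all distinct }k,l<n.$$

**Lemma 4.** *If $\eta$ is small, every $f$ with $\|f-f^0\|_{C^1}<\eta$ lies in $\mathcal U$ and has no isolated chain ending within $2\eta$ of $E$.*

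*Proof.* Suppose there is such a chain. Extend families to $\mathbb R^d\times[0,1]$ by a bounded linear extension operator.

The balls of radius $|h_k|/(2\eta)$ about the $z_k$ with $h_k\neq0$ are disjoint and contain no other $z_l$, $l<n$. Bump functions on these balls give $H$ with $H(z_k)=h_k$ and $\|H\|_{C^1}=O(\eta)$. Choose a $C^1$ function $v(s)$ with
$$v(0)=0,\qquad v(s_{k+1})-v(s_k)=w_k,\qquad |v'|\le4\eta .$$
Put $g(x,s)=(f+H)(x+v(s),s)-v(s)$.

Then $g\to f^0$ in $C^1$ as $\eta\to0$, uniformly in all the choices. Also $g_0=f_0$ near $p_-$. The points $x_k-v(s_k)$ form an exact orbit of $g$ from $p_-$ ending within $4\eta$ of $E$. For small $\eta$ this contradicts (1). ∎

Fix such an $\eta$. Put
$$m=\lceil(240L+1)^d\rceil+2,\qquad\kappa=1+L/\eta,$$
and fix $\gamma>0$ with
$$2m\kappa^{2m}/\eta<1/(3\gamma).\tag{2}$$
Until Section 7, $f$ is any family with $\|f-f^0\|_{C^1}<\eta$.

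## 4. Convex bodies and towers

The next lemma replaces the linear algebra in Pugh's closing lemma. It controls a whole interval of steps at once, which will let us tolerate parameter drift. Write $[j,c]$ for the set of integers between $j$ and $c$ inclusive, in either order. Sums of sets are Minkowski sums.

**Lemma 5.** *There is $N=N(d,\gamma)$ with the following property. For any origin-symmetric convex bodies $B_0,\dots,B_{N-1}\subset\mathbb R^d$, there are an index $c$ and numbers $0<r_j\le1$ such that $Q=\sum_jr_jB_j$ satisfies*
$$r_j\sum_{i\in[j,c]}B_i\subset\gamma Q\qquad(0\le j<N).\tag{3}$$

*Proof.* For symmetric convex bodies $C_i$ and weights $\omega_i>0$, put $S=\sum\omega_iC_i$. By Minkowski's theorem, $W(\omega)=\operatorname{vol}S$ is a homogeneous polynomial of degree $d$. So the numbers $\ell_i=\omega_i\partial_iW/W$ sum to $d$. We claim that
$$\omega_iC_i\subset\ell_iS.\tag{4}$$

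Let $v\in\omega_iC_i$ have norm $t>0$ in the norm with unit ball $S$. Every chord of $S$ parallel to $v$ has length at most $2|v|/t$. Adding the segment $\varepsilon[-v,v]$ lengthens each such chord by $2\varepsilon|v|$. Hence
$$\operatorname{vol}(S+\varepsilon\omega_iC_i)\ge(1+\varepsilon t)\operatorname{vol}S.$$
This gives $t\le\ell_i$ and proves (4).

Take an integer $J\ge2d/\gamma$, and put $N=(2d)^{J-1}$ and $I_J=\{0,\dots,N-1\}$. Given $I_{i+1}$, divide it into $2d$ equal intervals. Apply (4), with unit weights, to the sums of the $B_j$ over these intervals. One interval has $\ell\le1/2$; call it $I_i$. We obtain $\{c\}=I_1\subset\dots\subset I_J$, and the bodies $C_i=\sum_{j\in I_i}B_j$ satisfy $2C_i\subset C_{i+1}$.

For these $J$ bodies, minimize $W$ subject to $\prod\omega_i=1$. A minimum exists because $W\to\infty$ as $\max\omega_i\to\infty$. At the minimum all $\ell_i$ equal $d/J$. Since $\partial_{i+1}W\ge2\partial_iW$, it follows that $\omega_{i+1}\le\omega_i/2$.

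Put $r_j=\sum_{i:\,j\in I_i}\omega_i$, so that $Q=\sum\omega_iC_i$. If $i$ is least with $j\in I_i$, then $r_j\le2\omega_i$ and $[j,c]\subset I_i$. Now (4) gives (3). Finally, rescale all the $r_j$ by a common factor. ∎

Let $F(x,s)=(f(x,s),s)$. This map is bi-Lipschitz onto its image and is open on $X^\circ=\operatorname{int}D\times[0,1]$.

Choose $\nu=\nu(d)$ so that $\mathbb R^{d+1}$ has covers by arbitrarily small open balls in $\nu$ colours, where balls of one colour have disjoint closures. Put $M=\nu(d+2)(2N+1)$. Let $P$ be the set of periodic points of $F$ of period at most $M$.

The following is a version of the tower construction in [2].

**Lemma 6.** *For each $\delta>0$ there is a countable collection of open sets $V\subset X^\circ$, of diameter less than $\delta$, such that:*

1. *all the sets $F^j(\overline V)$, $0\le j\le N$, are pairwise disjoint;*
2. *every point of $X\setminus P$ has a forward iterate in some $V$.*

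*Proof.* Cover $X^\circ\setminus P$ by a sequence of compact sets $S$. Choose each with a neighbourhood $S'\subset X^\circ$ for which $S',FS',\dots,F^MS'$ are disjoint. We treat these sets in turn. At each stage we add finitely many sets $V=F^t(B)$, where $B$ is a ball of $X$ with closure in $S'$. We maintain property 1 and the following condition.

> For distinct $V^1,\dots,V^k$, with $k\le d+2$, and any $0\le t_i\le M$, the set $\bigcap_iF^{-t_i}(\partial V^i)$ has zero $(d+2-k)$-dimensional Hausdorff measure.

An orbit segment $z,\dots,F^Mz$ meets each $\overline V$ at most once. By the case $k=d+2$, it meets the boundaries at most $d+1$ times in total.

Divide $\{0,\dots,M-1\}$ into *slots* of $2N+1$ consecutive times, and assign $d+2$ slots to each colour. In the next set $S$, let $S^*$ be the compact set of points whose segments miss every $V$ chosen so far. For each point of $S^*$ and each colour, there is a slot of that colour during which the segment misses every $\overline V$.

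By compactness, we can cover $S^*$ by finitely many small coloured balls $B$, each with a slot of its own colour that works on all of $\overline B$. Add the sets $F^t(B)$, where $t$ is the midpoint of the slot.

By injectivity and the choice of slots, the first $N$ iterates of a new set avoid those of the old sets. Two new sets either use different slots or come from disjoint closed balls. So property 1 persists.

Finally, enlarge the new balls slightly, one at a time. Almost every radius preserves the measure condition. Indeed, almost every level set of a Lipschitz function on an $\mathcal H^{a+1}$-null set is $\mathcal H^a$-null [5, 2.10.25].

Since $F(X\setminus P)\subset X^\circ\setminus P$, the construction gives property 2. ∎

We call $V$ the *base* of a tower with *floors* $V_j=F^j(V)$, $0\le j\le N$.

Take $\delta$ small enough that each tower carries the following data. There are invertible matrices $T_0,\dots,T_N$. Lemma 5, applied to $B_j=T_{j+1}^{-1}(\text{unit ball})$, gives $c$, $r_j$ and $Q$. In the norm $|\cdot|_Q$ with unit ball $Q$,
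$$\|T_{j+1}^{-1}D_xf(z)T_j-\mathrm{Id}\|_Q\le\frac1{10N}\qquad(z\in V_j,\ j<N).\tag{5}$$
Such a $\delta$ exists by compactness of $X$, because $T_j=D(f_s^j)(x)$ works for every base close enough to $(x,s)$.

## 5. Removing errors in the towers

A *gauge* is a pair $(\tau,\beta)$ with $\tau\in C^1(X)$, $\tau\ge0$ and $\beta>0$. It gives step $k$ of a chain the *allowance*
$$a_k=\tau(z_k)+\beta\Delta_k .$$
A chain is *admissible* if every step has $e_k=0$ or $|e_k|<a_k$. The gauge is *blocked* if no admissible chain ends at distance less than $\beta$ from $E$.

**Proposition 7.** *There is a blocked gauge with $\tau>0$ on every base.*

*Proof.* On each tower define the *scale*
$$\rho(z)=\rho_V\operatorname{dist}(F^{-j}z,X\setminus V)\qquad(z\in V_j).$$
Write $O_V(\rho)$ for a bound whose constant depends on the tower but not on $\rho_V$. Only finitely many such constants occur for each tower. Taking $\rho_V$ small, we may therefore assume:

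> **(S)** A displacement of size $O_V(\rho(z))$ from $z\in V_j$ is smaller than $\eta$, stays in $V_j$, and changes $\rho$ by a factor as close to $1$ as we need.

Choose $\tau\in C^1(X)$ positive exactly on the bases, with $\tau\le\varepsilon_V\rho$ on $V$, where $\varepsilon_V$ is small. Suppose a chain admissible for $(\tau,\eta)$ ends within $\eta$ of $E$. Split its errors so that $|w_k|\le\eta\Delta_k$ and $|h_k|\le\tau(z_k)$. We turn it into an isolated chain.

**Step 1: confine the jumps to passes.** After a visit $z_k\in V$, the chain stays within $O_V(\rho)$ of the $F$-orbit of $z_k$ for up to $N$ steps, as long as the parameter has increased by at most $4\rho(z_k)$. By (S) it climbs the floors during that time. Call $z_k,\dots,z_{k+N}$ a *pass* of scale $\rho(z_k)$ if $s_{k+N}-s_k\le4\rho(z_k)$.

Suppose $z_k\in V$ does not start a pass. Then, during the climb, either the chain ends or some step has $\Delta>4\rho/N$. Delete $h_k$ and recompute the points up to that place, keeping the free parts.

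In the first case the endpoint moves by less than $\eta$. In the second, that step acquires an error of at most $L^N\varepsilon_V\rho\le\eta\Delta$, which we add to its free part.

Now jumps occur only at first steps of passes. For small $\varepsilon_V$ they satisfy $|T_1^{-1}h|_Q\le\gamma\rho$.

**Step 2: first shortcuts.** Write the points of a pass $\pi$ as $z_{\pi,0},\dots,z_{\pi,N}$ and its scale as $\rho_\pi$. Give it the *label* $y_\pi=T_{c+1}^{-1}x_{\pi,c+1}$.

Go through the passes in order. For the current pass $\pi$, let $\pi'$ be the last pass through the same tower, possibly $\pi$ itself, such that:

* $|y_{\pi'}-y_\pi|_Q\le\gamma\rho_\pi$;
* the parameter increases by at most $4\rho_\pi$ from the start of $\pi$ to the end of $\pi'$.

Join $z_{\pi,c}$ to $z_{\pi',c+1}$, deleting the points between them and keeping the free part of step $c$ of $\pi$. The joined segment is a pass, and it keeps the name and label of $\pi$. Continue after its end. Since the floors are disjoint, no other passes are created.

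By construction, if a surviving pass $\pi$ precedes a surviving pass $\pi'$ in the same tower and the second condition holds, then
$$|y_{\pi'}-y_\pi|_Q>\gamma\rho_\pi.\tag{6}$$

**Step 3: spread the jumps.** Consider two sequences climbing a tower within $O_V(\rho)$ of each other, and put $\xi_j=T_j^{-1}(x_j'-x_j)$. By (5),
$$\xi_{j+1}=\xi_j+T_{j+1}^{-1}g_j+\vartheta_j,\qquad|\vartheta_j|_Q\le\frac{|\xi_j|_Q}{10N},\tag{7}$$
where $g_j=e_j'-e_j+f(x_j',s_j')-f(x_j',s_j)$.

Solve (7) forward or backward over any range of steps. If the solution with the $\vartheta_j$ omitted stays in $tQ$, then the true solution stays in $\frac{10}9tQ$ and differs from it by at most $t/9$.

In a pass of scale $\rho$, delete the jumps and recompute from its first point. Measured by $\xi_N$, its last point moves by at most $\frac{20}9\gamma\rho$.

Any vector in $tQ$ can be written as $\sum_jT_{j+1}^{-1}h_j$ with $|h_j|\le tr_j$, and the partial sums lie in $tQ$. Adding such jumps reduces a discrepancy of size $t$ at the last point to at most $t/9$. Iterating, we restore the last point exactly, using jumps with
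$$|h_j|\le\tfrac52\gamma\rho r_j\le3\gamma\rho r_j.\tag{8}$$
Each point of the pass has moved by at most $5\gamma\rho$, measured by $\xi_j$. Thus $T_{c+1}^{-1}x_{\pi,c+1}$ is now within $6\gamma\rho_\pi$ of the label $y_\pi$.

**Step 4: count nearby points.** Consider the point on floor $j<N$ of a pass of scale $\rho$. We claim that the chain visits the ball of radius $R=\rho r_j$ about this point at most $m$ times.

The ball lies in $V_j$. Between the first and last visits, the parameter increases by at most $2R\le2\rho$. Follow an intermediate visit backward. A step arriving in $V_i$, $i\ge1$, either belongs to a pass through this tower or has only a free error of size $O(\rho)$. In the latter case it also starts in $V_{i-1}$, by (S) and injectivity of $F$.

So we descend to the base. From there the chain climbs to $V_N$ before it can return to $V_j$. Hence every intermediate visit belongs to a pass that lies between the first and last visits and has scale in $[\rho/2,2\rho]$.

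Compare two such passes. Their parameters differ by at most $2R$, and their free parts have size at most $4R$. Together with (8), this gives
$$|g_i|\le(2L+8)R+12\gamma\rho r_i .$$
If $j\le c$, the same bound with $i=j$ holds for $|x'_{j+1}-x_{j+1}|$, and we apply (7) forward to $c+1$. If $j>c$, then $\xi_j\in2RB_{j-1}$, and we apply (7) backward to $c+1$. In both cases the solution with the $\vartheta_i$ omitted stays in
$$(2L+10)\rho r_j\sum_{i\in[j,c]}B_i+12\gamma\rho Q\subset(2L+22)\gamma\rho Q,$$
by (3).

By Step 3, the two labels are within $60L\gamma\rho$ of each other. By (6), they are more than $\gamma\rho/2$ apart. Comparing volumes, there are at most $(240L+1)^d$ intermediate visits. This proves the claim.

In particular, for each nonzero jump $h_k$:
$$\text{the ball of radius }|h_k|/(3\gamma)\text{ about }z_k\text{ lies in a floor and is visited at most }m\text{ times.}\tag{9}$$

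**Step 5: second shortcuts.** Whenever $k<l<n$ and $\eta|z_k-z_l|<\max(|h_k|,|h_l|)$, join $z_k$ to $z_{l+1}$. Give the new step the free part $w_l$ and the jump $h_l+f(z_l)-f(z_k)$. This jump has size at most $\kappa\max(|h_k|,|h_l|)$. The process ends because the chain gets shorter.

To bound the jumps, start with each index in its own cluster, and merge the clusters of $k$ and $l$ at each shortcut. Suppose a cluster has $i$ members and its largest jump before Step 5 had size $h$. By induction, its current jump is at most $\kappa^{i-1}h$ and its diameter is at most $(i-1)\kappa^{i-1}h/\eta$.

The first cluster with more than $m$ members would have at most $2m$. By (2), its diameter would be less than $h/(3\gamma)$, contradicting (9). So all clusters have at most $m$ members, and all final jumps are at most $3\gamma\kappa^m<\eta$.

By the same diameter bound, clusters with more than one member lie in floors. The fixed point $z_0$ lies in no floor, so $h_0=0$. The final chain is isolated and ends within $2\eta$ of $E$, contradicting Lemma 4. ∎

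## 6. Enlarging the gauge

Call $(x,s)\in P$ *hyperbolic* if $x$ is a hyperbolic periodic point of $f_s$.

**Proposition 8.** *There is a blocked gauge for which every zero of $\tau$ is a nonhyperbolic point of $P$.*

*Proof.* Failing to be blocked is an open condition on gauges. So the blocked gauges positive on all bases form a nonempty $G_\delta$ set $\mathcal T\subset C^1(X)\times\mathbb R$, which is a Baire space.

For $U$ in a countable base of the topology of $X$, the set $\{\tau>0\text{ on }\overline U\}$ is open in $\mathcal T$. Choose $(\tau,\beta)\in\mathcal T$ outside the boundaries of all these sets. It has the following property.

> **(∗)** Let $0\le\chi\le1$ be $C^1$. Suppose that, for every $0<\alpha<1$, the gauge $(\alpha\tau+t\chi,\alpha\beta)$ is blocked for all small $t>0$. Then $\tau>0$ wherever $\chi>0$.

A chain admissible for the modified gauge has errors
$$e_k=\alpha a_ku_k+e_k',\qquad|u_k|\le1,\quad|e_k'|\le t\chi(z_k),$$
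where $a_k$ is the allowance for $(\tau,\beta)$. To check the hypothesis of (∗), it suffices to make this chain admissible for $(\tau,\beta)$ while moving its endpoint by $O(t)$.

**The zero set of $\tau$ is forward invariant.** Suppose $\tau(z)=0<\tau(Fz)$. Take $\chi$ positive at $z$ and supported in a small neighbourhood $U$. For small $\theta$ and $t$, every step from $U$ with $\Delta_k\le\theta$ lands in a set disjoint from $U$ on which $\tau\ge b>0$.

For each such step, move $x_{k+1}$ by $-e_k'$. This changes the next error and the next allowance by $O(t)$, which is less than the slack $(1-\alpha)b$ for small $t$. Steps from $U$ with $\Delta_k>\theta$ are already admissible when $t<(1-\alpha)\beta\theta$. So (∗) gives $\tau(z)>0$, a contradiction.

By Lemma 6, the zero set is therefore a union of orbits in $P$.

**It contains no hyperbolic orbit.** Suppose $\tau$ vanishes on a hyperbolic orbit $O\subset P$ at parameter $s_*$. Since $\tau\ge0$, also $D_x\tau=0$ on $O$.

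Take a small compact neighbourhood $Z=B\times\{|s-s_*|\le\theta\}$ of $O$. Choose it so that $P\cap Z$ is just the continuation of $O$ and lies over $\operatorname{int}B$. Take $\chi$ positive on $O$ and supported in $Z\cap\{|s-s_*|\le\theta/2\}$.

For small $t$, a step that enters or leaves $Z$ with both parameters in the window $|s-s_*|\le\theta$ has $a_k\ge b$, for a fixed $b>0$. Otherwise a limit of such steps would be an exact step starting at a zero of $\tau$. That would contradict the description of $P\cap Z$.

Consider a maximal run of chain points in $Z$. Let $J$ be the interval of its indices with $|s_k-s_*|\le\theta/2$. If $J$ is empty, no change is needed. Otherwise, seek displacements $\delta_k$ along the run satisfying
$$x_{k+1}+\delta_{k+1}=f(x_k+\delta_k,s_k)+\alpha\big(\tau(x_k+\delta_k,s_k)+\beta\Delta_k\big)u_k .$$
This equation has the form $\delta_{k+1}=A_k\delta_k+N_k(\delta_k)-e_k'$. Here the $A_k$ are the derivatives along $O$, and $N_k$ vanishes at $0$ and has small Lipschitz constant.

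Prescribe zero stable component at the start of the run and zero unstable component at its end. Sum the stable part forward and the unstable part backward. The contraction principle, in the corresponding weighted supremum norm, gives a solution with
$$|\delta_k|\le Ct\lambda^{\operatorname{dist}(k,J)},$$
where $C$ and $\lambda<1$ do not depend on the run. The corrected steps are admissible.

It remains to cut off the correction. Let $k^*=\max J$. Unless the run ends the chain, the allowances from step $k^*$ through the exit step sum to at least $b'=\min(b,\beta\theta/2)$. So one of these steps has
$$a_k\ge(1-\lambda)b'\lambda^{k-k^*}.$$
Set the displacements after index $k$ to zero. Step $k$ then has error at most $(\alpha+O(t))a_k$ and allowance at least $(1-O(t))a_k$. It is admissible for small $t$.

Cut off before $J$ in the same way. If the run begins at $z_0$, then $O$ lies on the branch of the sink $p_-$, and $\delta_0=0$ already. Now (∗) gives $\tau>0$ on $O$, a contradiction. ∎

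## 7. Passing the bifurcations

The number $M$ does not depend on $f$. We may therefore choose $f$ to have convenient nonhyperbolic orbits.

**Lemma 9.** *There is $f$ with $\|f-f^0\|_{C^1}<\eta$ for which the nonhyperbolic points of $P$ lie in finitely many compact invariant sets $\Sigma$, contained in distinct fibres $s=s_*\in(0,1)$. Each has the following form, where we write $s$ for $s-s_*$.*

*The set $\Sigma$ contains a periodic orbit $p_0,\dots,p_{q-1}$. In affine coordinates $(u,y,v)$ centred at the $p_j$ and independent of $s$, we have $\Sigma\subset\{u=v=0\}$ and, near $\Sigma$,*
$$f(u,y,v,s)=\big(A_ju+b_js,\ \varphi_j(y,s),\ A_j'v+b_j's\big).\tag{10}$$
*In suitable norms, $\|A_j^{-1}\|<1$ and $\|A_j'\|<1$. The return map $\Phi_s=\varphi_{q-1}(\cdot,s)\circ\dots\circ\varphi_0(\cdot,s)$ has one of three types.*

* ***Fold.*** *Here $y\in\mathbb R$, $\Sigma$ is the orbit, $\Phi_0'(0)=1$, and $\partial_s\Phi_s(0)|_{s=0}\ne0$.*
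* ***Flip.*** *Here $y\in\mathbb R$, and $\Sigma$ is the orbit of a compact interval about $0$. On this interval $\Phi_0$ is a decreasing involution, and $\partial_s\Phi_s^2(y)|_{s=0}\ne0$ for $y\ne0$.*
* ***Hopf.*** *Here $y\in\mathbb R^2$, $\Sigma$ is the orbit, and $\Phi_0$ is a rotation near $0$.*

*In the first two cases, $\Phi_0^2$ has no nearby fixed points outside $\Sigma$.*

*Proof.* We use Brunovský's theorem [3]; see also [12]. For a generic smooth family there are finitely many nonhyperbolic orbits of period at most $M$. Each is a nondegenerate, generically unfolded fold, flip or Hopf orbit. We may take their parameters distinct and interior, and the Hopf multipliers not roots of unity. Start from such a family near $f^0$.

*Decoupling.* Put $w=(u,v)$. A centre manifold of $F$, of any desired finite smoothness, is a graph
$$w=k_js+O(|y|^2+s^2).$$
Let $\varphi_j$ be the reduced maps. Subtract the remainder from $w$, using a cutoff in a small ball. This is a fibre-preserving conjugacy, $C^1$-close to the identity. It makes the centre manifold equal to $w=k_js$ near the orbit.

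Now consider the product map that applies $\varphi_j$ to $y$ and the hyperbolic linear part to $w-k_js$. It agrees with $f$ on the centre manifold, and to first order at the orbit. Gluing it in on a smaller ball is a $C^1$-small change and gives (10).

Orbits of period at most $M$ that meet this ball stay near the original orbit. By normal hyperbolicity they lie on the centre manifold, and they are hyperbolic exactly when they are hyperbolic for the reduced maps. This remains true under further small local changes of the $\varphi_j$.

*The centre maps.* A fold needs no change.

For a Hopf orbit, cut off the terms of order at least two in the distance from the continued periodic orbit. This preserves that branch and its multipliers. No multiplier is a root of unity, so the implicit function theorem excludes other nearby orbits of period at most $M$.

For a flip, an $s$-dependent coordinate $z$ gives the normal form [10, Chapter 4]
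$$z\mapsto-z(1+\mu(s)\pm z^2)+O(z^4),\qquad\mu(0)=0\ne\mu'(0).$$
We alter it by altering $\varphi_{q-1}$. First cut off the remainder near the origin. This change is $C^3$-small, so it creates no other nonhyperbolic periodic points.

Next choose a smooth even function $h$ with $h=0$ on $[-1,1]$, $h'>0$ on $(1,\infty)$, and $h(z)=z^2$ for $|z|\ge2$. Where the remainder has been removed, replace $z^2$ by
$$z^2+\chi(s)\big(a^2h(z/a)-z^2\big).$$
Here $\chi$ is a fixed cutoff equal to $1$ near $0$, and $a$ is small.

Where $\chi\ne1$ we have $|\mu|\gg a^2$, so the change creates no periodic points there. Where $\chi=1$, the points of period two solve $\mu\pm a^2h(z/a)=0$. They are hyperbolic except on the interval $|z|\le a$ at $s=0$. On that interval the $s$-derivative of the second iterate is $2\mu'(0)z$. Its nonvanishing does not depend on the coordinate, because the second iterate is the identity there. ∎

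### Proof of Theorem 3

Take $f$ from Lemma 9 and $(\tau,\beta)$ from Proposition 8. Thus $\tau>0$ outside the sets $\Sigma$.

Since $f\in\mathcal U$, there is a sequence of chains ending in $E$ with errors $o(1)$. We may assume that their last parameters equal $1$. We modify them so that they eventually become admissible, contradicting blockedness. We pass to subsequences freely. "Bounded below" means bounded below by a positive constant along the sequence.

For each $\Sigma$ choose a small compact neighbourhood
$$Z=\{|u|,|v|\le\theta,\ y\in J_j,\ |s|\le\theta\}.$$
The parameter windows are to be disjoint and interior to $[0,1]$. In the one-dimensional cases the $J_j$ are intervals. Take $Z$ small enough that all points constructed below remain where (10) holds.

By compactness and invariance of $\Sigma$, there is $b>0$ with two properties. First, $\tau\ge b$ outside the sets $Z$. Second, every step with error $o(1)$ that leaves a set $Z$ eventually has allowance at least $b$.

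**Step 1: one approach to each $\Sigma$.** Partition the complement of the sets $Z$ into finitely many cells of diameter less than $b/(10L)$. Going along the chain, join each point in a cell to the successor of the last nonterminal point in that cell. These steps have errors at most $b/10+o(1)$. There are now boundedly many maximal runs in the sets $Z$, and errors within them are $o(1)$.

Along a subsequence, the distance of each run from its $\Sigma$ either is bounded below or tends to zero. If no run approaches $\Sigma$, nothing more is needed there.

Otherwise, choose points tending to $\Sigma$ in the first and the last such run. Replace the part between them by a pseudo-orbit in $\Sigma$ with errors $o(1)$. We can require it to follow the orbit $(p_j)$ for a time tending to infinity, because $\Sigma$ is chain transitive. Replace earlier parameters by $\min(s,0)$ and later ones by $\max(s,0)$. This changes them by $o(1)$.

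Only one run now approaches $\Sigma$. Call it the *special run*.

**Step 2: reduction to the centre.** We will modify only the sequence $(y_k,s_k)$ of the special run. Afterwards we recompute $v$ forward from its first value and $u$ backward from its last value, with no errors. These coordinates remain $O(\theta)$.

The modification will change parameters by $o(1)$. It may also replace a long middle part having $|s|\le r$ by another long part having $|s|\le r$. By (10), the first $u$ and the last $v$ depend on the parameters with exponentially decreasing weights. They therefore change by $O(r)+o(1)$.

Fix $r$ so small that this changes the errors and allowances of the entry and exit steps by less than $b/10$.

**Step 3: avoid $y=0$ in the flip and Hopf cases.** Let $k_1$ and $k_2$ be the first and last indices of the special run with $|y|,|s|\le r$. Then $s_{k_1}\le0\le s_{k_2}$.

If $y_{k_1}\to0$, the preceding point is outside $Z$ or has $|s|$ bounded below. Otherwise it too would tend to $(y,s)=(0,0)$, contradicting the choice of $k_1$. Likewise, if $y_{k_2}\to0$, the following point is outside $Z$ or has $s$ bounded below.

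In either case the adjacent step has allowance bounded below. Using a tenth of that lower bound, we can move $y_{k_1}$ or $y_{k_2}$ by a small fixed amount. So we may assume that $|y_{k_1}|$ and $|y_{k_2}|$ are bounded below.

Raise $s_{k_1}$ to $0$. Join the two points by a centre pseudo-orbit at $s=0$, with errors $o(1)$, length tending to infinity, and $|y|$ bounded below. This is possible for small $r$. An annulus is chain transitive under a rotation, and so is a pair of intervals exchanged by an involution.

In the Hopf case the special run now stays away from $\Sigma$, and we are done with it.

**Step 4: cross a fold or flip exactly.** Fix a small $\theta'>0$. The *core* is the part of the special run with $|s|\le\theta'$. Its internal steps have errors $o(1)$. In the flip case, $|y|$ is bounded below on it. The steps entering and leaving the core have allowances bounded below.

Cut the core into blocks of $2q$ steps starting near $p_0$, leaving fewer than $2q$ steps at either end. Let $y^0,\dots,y^l\in J_0$ be the block endpoints. Let $\Psi_i(y,t)$ be the centre map of block $i$ when all its parameters are increased by $t$. Then
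$$\Psi_i(y^i,0)=y^{i+1}+o(1),$$
uniformly in $i$.

For small $\theta'$, each $\Psi_i$ is $C^1$-close to $\Phi_t^2$. By Lemma 9, for small $t$ it has three properties:

* it is increasing in $y\in J_0$;
* $\partial_t\Psi_i(y^i,t)$ is bounded away from zero, with a sign independent of $i$;
* it moves each endpoint of $J_0$ strictly in the same direction as $\Phi_0^2$ does.

For the second property in the flip case, note that all the $y^i$ lie on one side of $0$.

Extend $\Psi_i(\cdot,t)$ continuously by constants outside $J_0$. For some $t_0=o(1)$, one of the choices $t=\pm t_0$ gives $\Psi_i(y^i,t)\ge y^{i+1}$ for every $i$. The other gives all the reverse inequalities. By monotonicity, the two resulting orbits from $y^0$ end on opposite sides of $y^l$. Hence some $|t|\le t_0$ gives an exact orbit from $y^0$ to $y^l$.

This orbit stays in $J_0$. It can cross each endpoint in only one direction, and it starts and ends in $J_0$.

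Shift the parameters of the core by $t$, and extend this orbit exactly to both ends of the core. Those ends move by $o(1)$. Restore monotonicity by clipping the other parameters, again by $o(1)$. Then recompute $u$ and $v$ as in Step 2.

The internal steps of the cores now have no error. Every other step has allowance bounded below. Its error is $o(1)$ plus, possibly, the small fixed fractions of its allowance used in Steps 1–3. So the chains are eventually admissible, and they still end in $E$. This contradicts Proposition 8 and proves Theorem 3. ∎

## 8. Proof of Theorem 1

**(A)** Let $E$ be a closed ball in $D$ and let $\zeta>0$. The sets
$$\{f:C_f\cap E=\emptyset\},\qquad\{f:\operatorname{dist}(R_f,E)<\zeta\}$$
are open. By Theorem 3 their union is dense. Intersecting over a countable base of balls and rational $\zeta$ gives a residual set on which $C_f=\overline{R_f}$. Now apply Proposition 2.

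**(B)** If $\overline{R_f}$ meets $A$, then $R_f$ meets its open basin. Setting all subsequent parameters equal to $1$ gives a pullback attractor converging to $A$. Otherwise, (A) gives a certificate whose top misses $A$. The two alternatives exclude each other because the top is compact and contains every pullback attractor.

**(C)** If $f$ is FIS, then $R_f$ lies in the compact set $K_+\subset\mathbb B$, so $f$ recovers uniformly. Conversely, uniform recovery implies $\overline{R_f}\subset\mathbb B$. Then (A) gives a certificate with top in $\mathbb B$.

**(D)** We first show that, generically,
$$\text{every periodic orbit of }f_1\text{ in }C_f\text{ has a stable manifold that meets }R_f.\tag{11}$$

By the Kupka–Smale theorem, all periodic orbits of $f_1$ are generically hyperbolic. Countably many local continuations $f\mapsto O(f)$ account for all hyperbolic periodic orbits. For each of them, the condition $O(f)\subset C_f$ is closed, so its boundary is nowhere dense. It suffices to show that any nonempty open set $\mathcal U$ on which the condition holds contains a nonempty open set on which $R_f$ meets $W^s(O(f))$.

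Take $f\in\mathcal U$. For small $\theta>0$, the truncated family $f^\theta(x,s)=f(x,(1-\theta)s)$ also lies in $\mathcal U$. Choose $1-\theta<t_1<\dots<t_d<1$ and put $\Gamma=f_{t_d}\circ\dots\circ f_{t_1}$. For small $\theta$, the manifold $\Gamma(W^u_{\rm loc}(O(f^\theta)))$ meets $W^s_{\rm loc}(O(f))$ transversally.

The map $f\mapsto f^\theta$ is open, so after a small perturbation we may assume that $C_{f^\theta}=\overline{R_{f^\theta}}$. This set contains $O(f^\theta)$ and hence its unstable manifold. So there is $w\in\overline{R_{f^\theta}}$ with $\Gamma(w)\in W^s_{\rm loc}(O(f))$.

Choose $x\in R_{f^\theta}$ very close to $w$. Conjugate $f_s$ by a translation that vanishes for $s\le1-\theta$ and equals $x-w$ for $s\ge t_1$. This perturbation is arbitrarily $C^1$-small. It produces an exact orbit landing on the stable manifold.

Next add small terms $(s-t_i)\chi_i(s)v_i$, with $\chi_i$ a cutoff near $t_i$ and $v_i\in\mathbb R^d$. They leave this orbit unchanged. For suitable $v_i$, the derivative of its endpoint with respect to $(t_1,\dots,t_d)$ is invertible. For all nearby families, the reachable set then contains a fixed ball about that endpoint, and this ball meets the stable manifold. This proves (11).

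Now let $f$ satisfy (A), (11) and the hypothesis of (D). If $f$ is FIS, no schedule tips, by Kiers's theorem [8].

If $f$ is not FIS, Proposition 2 gives a point $x\in C_f\setminus\mathbb B$. Its $\omega$-limit set under $f_1$ lies in a chain recurrence class other than $\{p_+\}$. That class is contained in $C_f$, and by hypothesis it contains a periodic orbit. By (11), some pullback attractor converges to this orbit. So R-tipping occurs. ∎
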